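\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{On Artin's conjecture modulo powers of primes and of almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A primitive root $a$ modulo an odd prime $p$ remains one modulo every power of $p$ unless $a^{p}\equiv a\pmod{p^2}$. Hooley's proof of Artin's conjecture under the generalized Riemann hypothesis (GRH) gives no control over this congruence.

We prove unconditionally that the primes for which it holds simultaneously for $r$ multiplicatively independent integers $a\le A$ have upper density $\ll r(\log A)^2e^{-cr/\log A}$, and we give a companion estimate for arbitrary sets of bases. Under GRH we deduce that all admissible bases up to $A$, with at most $\exp((\log A)^{2/3+o(1)})$ exceptions, are primitive roots modulo every power of $p$ for a set of primes $p$ of positive upper density. For prime bases, taken up to sign, there are $O(\log A\log\log A)$ exceptions. We also treat powers of almost primes.
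\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous majorons inconditionnellement la densit\'e des nombres premiers de Wieferich associ\'es \`a un ensemble fix\'e de bases. Sous GRH, il en r\'esulte que toute base admissible $|a|\le A$, \`a $\exp((\log A)^{2/3+o(1)})$ exceptions pr\`es, est racine primitive modulo toutes les puissances de $p$ pour un ensemble de premiers $p$ de densit\'e sup\'erieure strictement positive.
\end{abstract}}

\tableofcontents

\section{Introduction}

An integer $a$ is a primitive root modulo $m$ when its powers exhaust $(\Z/m\Z)^*$. Call $a$ \emph{admissible} if it is not a square and $a\ne-1$. Artin predicted that an admissible $a$ is a primitive root modulo infinitely many primes. Assuming the Riemann hypothesis for Dedekind zeta functions (GRH), Hooley \cite{Hooley} showed that these primes have a density $C_1(a)>0$. Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} proved unconditionally that only boundedly many prime bases can fail. In 2026 a proof of infinitude for every admissible base was released \cite{OAI1}, followed by proofs of GRH itself \cite{OAI2,ERH}. We do not rely on these, and we mark the one theorem that uses GRH.

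For a general modulus $m$, one calls $a$ a \emph{generalized primitive root} if its order is the exponent $\lambda(m)$ of $(\Z/m\Z)^*$. Among all integers, such moduli need not have a density \cite{LP}. P\'eringuey \cite{Per} proved under GRH that they have a density $C_\ell(a)$ among the $\ell$-almost primes, the integers with at most $\ell$ prime factors. We write $\pi_\ell(X)$ for the number of $\ell$-almost primes up to $X$.

None of these results reaches moduli divisible by the square of a large prime. Yet the odd moduli that possess primitive roots are exactly the prime powers. It is therefore natural to ask whether $a$ generates $(\Z/p^k\Z)^*$ for \emph{all} $k$, for infinitely many $p$. The obstruction is the congruence
\begin{equation}\label{wief}
a^p\equiv a\pmod{p^2}.
\end{equation}
When it holds we call $p$ \emph{Wieferich to the base $a$}, and we write $W_a(X)$ for the number of such $p\le X$.

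Hooley's method does not apply to \eqref{wief}. Silverman \cite{Sil} deduced from the $abc$ conjecture that \eqref{wief} fails infinitely often. For $a=2$ this was recently proved unconditionally \cite{NW1}, and the non-Wieferich primes were then shown to have lower density above $0.336$ \cite{NW2}. (The latter paper credits the infinitude to Bachmann, who adapted a determinant method of Matsusaka.) Since $C_1(2)=0.373\ldots$, this does not yet give infinitely many $p$ for which $2$ is a primitive root modulo $p^2$. In another direction, Lenstra \cite{Len} showed that \eqref{wief} fails for some $a\le4(\log p)^2$. Bourgain, Ford, Konyagin and Shparlinski \cite{BFKS} lowered the exponent to $5/3+\varepsilon$ for almost all $p$. In those results the set of bases grows with $p$.

Here the bases are fixed and $p$ tends to infinity. Let $\mathcal N^\infty_{a,\ell}(X)$ count the $\ell$-almost primes $m\le X$ such that $a$ is a generalized primitive root modulo every power of $m$. Say that $a$ has \emph{Artin's property for prime powers} if
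\[
\limsup_{X\to\infty}\mathcal N^\infty_{a,1}(X)/\pi(X)>0 .
\]
The letters $c,C,C_0$ denote positive absolute constants, and implied constants are absolute unless indicated. Put
\[
K(A,\delta)=\exp\Big(C_0(\log A)^{2/3}\big(\log\tfrac2\delta\big)^{1/3}\Big).
\]

\begin{thm}[GRH]\label{T1}
Let $A\ge16$.
\begin{enumerate}[i)]
\item All admissible $a$ with $|a|\le A$ have Artin's property for prime powers, with at most $\exp\big(C(\log A)^{2/3}(\log\log A)^{1/3}\big)$ exceptions.
\item Let $\ell\ge1$ and $0<\delta\le1$. For all admissible $a$ with $|a|\le A$, with at most $2K(A,\delta)$ exceptions,
\[
C_\ell(a)-\ell\delta\le\limsup_{X\to\infty}\frac{\mathcal N^\infty_{a,\ell}(X)}{\pi_\ell(X)}\le C_\ell(a).
\]
\item Any set of at least $C\log A\log\log A$ multiplicatively independent integers in $[2,A]$ contains an $a$ such that $a$ or $-a$ has Artin's property for prime powers. In particular, this holds for all but $O(\log A\log\log A)$ primes $a\le A$.
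\end{enumerate}
\end{thm}

Part iii) is an analogue modulo $p^2$ of the theorems of Gupta--Murty and Heath-Brown. GRH enters only through the work of Hooley and P\'eringuey. The new ingredients are the following unconditional estimates.

\begin{thm}\label{T2}
Let $A\ge3$, and let $a_1,\dots,a_r\in[2,A]$ be multiplicatively independent integers. The primes that are Wieferich to all of $a_1,\dots,a_r$ have upper density
\[
\ll r(\log A)^2\exp(-cr/\log A).
\]
\end{thm}

Thus, unconditionally, for all but $O(\log A\log\log A)$ primes $a\le A$ the non-Wieferich primes to the base $a$ have positive upper density. Also, the primes that are Wieferich to every base up to $y$ have upper density $\ll\exp(-cy/(\log y)^2)$.

\begin{thm}\label{T3}
Let $A\ge3$ and $0<\delta\le1$. Let $\B$ be a set of at least $K(A,\delta)$ integers in $[1,A]$. Then, for $X\ge X_0(A,\delta)$,
\[
\sum_{a\in\B}W_a(X)\le\delta\,|\B|\,\pi(X).
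\]
\end{thm}

Both come from a statement about integer points on a hyperplane. For a tuple $x=(x_0,\dots,x_n)$ of positive integers, let $\mathcal P_x$ be the set of primes $p$ such that
\[
x_0^p+\dots+x_n^p\equiv x_0+\dots+x_n\pmod{p^2}.
\]
It contains every prime that is Wieferich to all the $x_i$.

\begin{thm}\label{T4}
Let $n\ge1$, $B\ge3$, $0<\eta\le\frac12$ and $X\ge X_0(n,B,\eta)$. For each $s$, at most
\[
\Big(\frac{n\log B}{\eta}\Big)^{Cn^2}
\]
integer tuples $x\in[1,B]^{n+1}$ with sum $s$ satisfy $|\mathcal P_x\cap[1,X]|>\eta\,\pi(X)$.
\end{thm}

We expect the exceptional sets in Theorem \ref{T1} to be empty, but our method does not settle any prescribed base. It also gives only upper densities for individual bases.

The proof of Theorem \ref{T4} uses an interpolation determinant, in the sense of Laurent \cite{Lau}, that is divisible by many primes. This use of many primes goes back to the Chudnovskys \cite{Chu}, and determinants are applied to Fermat quotients in \cite{NW1,NW2,LPF}. The use of Frobenius comes from the Stepanov--Bombieri method \cite{Bom}, which Heath-Brown \cite{HB2} applied to the truncated logarithm. Our zero estimate is modelled on Dyson's lemma \cite{Dys} and Faltings's product theorem \cite{Fal}. Our contribution is to carry this out on a hyperplane of large dimension, with an exponent only quadratic in the dimension. In large dimension even a very sparse set of bases satisfies many additive relations.

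Section \ref{S2} reduces the problem to \eqref{wief}, and Section \ref{S3} explains the exponents. Sections \ref{S4} and \ref{S5} bound the rank of a matrix of Taylor coefficients, from above modulo $p$ and from below over $\Q$. Section \ref{S6} compares the two bounds, and Section \ref{S7} contains the deductions.

\section{Generalized primitive roots modulo the powers of an integer}\label{S2}

\begin{lem}\label{lift}
Let $m$ be odd and squarefree, and let $a$ be a generalized primitive root modulo $m$. If no prime factor of $m$ is Wieferich to the base $a$, then $a$ is a generalized primitive root modulo $m^k$ for every $k\ge1$.
\end{lem}

\begin{proof}
For $p\mid m$ we have $p\,\|\,a^{p-1}-1$, so $\ord_{p^k}(a)=p^{k-1}\ord_p(a)$. Hence
\[
\ord_{m^k}(a)=\lcm\big(m^{k-1},\ord_m(a)\big)=\lcm\big(m^{k-1},\lambda(m)\big)=\lambda(m^k).\qedhere
\]
\end{proof}

Note that an odd prime is Wieferich to the base $a$ if and only if it is Wieferich to the base $-a$.

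\section{A heuristic count explaining the exponents}\label{S3}

This section is not used in the proofs.

On the hyperplane $u_0+\dots+u_n=s$, consider $u_1^p,\dots,u_n^p$ and $(u_0^p+\dots+u_n^p-s)/p$. These are $n+1$ polynomials in only $n$ variables. If $p\in\mathcal P_x$, their Taylor expansions at $x$ agree modulo $p$, below order $p$, with series that do not depend on $p$.

Take the monomials of degree about $I$ in these series and of degree $D=X/E$ in $u$. There are about $D^nI^{n+1}$ of them. Modulo a prime $p\le X$ they become polynomials of degree about $IX$, and so span about $(IX)^n$ dimensions. When $I$ is much larger than $E^n$, a determinant formed from their Taylor coefficients therefore gains nearly a factor $p$ from each row. The entries have logarithmic size about $(X/E)\log B$, so the sets $\mathcal P_x$ should have density at most about $(\log B)/E$.

To make the determinant nonzero we need $I^{O(n)}=E^{O(n^2)}$ points. Now $K$ bases up to $A$ give about $K^{n+1}/A$ tuples on some hyperplane. If each base has Wieferich density $\delta$, we must take $E\approx\delta^{-n}$. This leads to
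\[
\log K\approx\frac{\log A}{n}+n^2\log\frac1\delta ,
\]
and the best $n$ gives $K(A,\delta)$.

\section{Correspondence between a logarithmic series and polynomials modulo \texorpdfstring{$p$}{p}}\label{S4}

In Sections \ref{S4} to \ref{S6} we fix $n$ and $s$. A \emph{point} is a tuple $x=(x_0,\dots,x_n)$ of positive integers with sum $s$, and we identify it with $(x_1,\dots,x_n)$. We use variables $u=(u_1,\dots,u_n)$, $w=(w_1,\dots,w_n)$, $t=(t_1,\dots,t_n)$ and $z$, and we put
\[
u_0=s-\sum_{j=1}^nu_j,\qquad w_0=s-\sum_{j=1}^nw_j,\qquad t_0=-\sum_{j=1}^nt_j .
\]
To a point $x$ and a polynomial $P(u,w,z)$ we attach the power series
\[
Z_x(t)=\sum_{i=0}^nx_i\log\Big(1+\frac{t_i}{x_i}\Big),\qquad P_x(t)=P\big(x+t,\,x,\,Z_x(t)\big).
\]
For a prime $p$ let
\[
F_p(u)=\frac{u_0^p+\dots+u_n^p-s}{p}.
\]
This lies in $\Z[u]$, since $\sum_iu_i^p\equiv s^p\equiv s\pmod p$. The next lemma reflects the analogy, due to Kontsevich, between $F_p$ and entropy (see \cite{Lei}).

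\begin{lem}\label{frob}
Let $x$ be a point and $T\ge1$ an integer. Let $p\in\mathcal P_x$ with $p>\max(T,x_0,\dots,x_n)$. For $P\in\Z[u,w,z]$ put
\[
G(u)=P\big(u,\,u_1^p,\dots,u_n^p,\,F_p(u)\big).
\]
Then the coefficients of $P_x(t)$ of total degree less than $T$ are $p$-integral and congruent modulo $p$ to those of $G(x+t)$.
\end{lem}

\begin{proof}
We work modulo $p$ and modulo terms of degree at least $T$. There $(x_j+t_j)^p\equiv x_j$. For $0<k<p$ we have $\frac1p\binom pk\equiv(-1)^{k-1}/k$ and $x_i^{p-k}\equiv x_i^{1-k}$. Hence
\[
F_p(x+t)\equiv F_p(x)+\sum_{i=0}^n\sum_{0<k<T}\frac{(-1)^{k-1}}kx_i^{1-k}t_i^k\equiv F_p(x)+Z_x(t).
\]
Finally, $p\in\mathcal P_x$ means that $F_p(x)\equiv0$.
\end{proof}

The polynomial $G$ does not depend on $x$. We now bound the space spanned by the Taylor expansions of such polynomials.

Let $S$ be a nonempty set of points and let $\mathfrak i\subset\Q[u]$ be its ideal. Fix a monomial order that refines the total degree. An exponent $\beta$ is \emph{standard} for an ideal if $u^\beta$ is not the leading monomial of an element of that ideal. Let $\Sigma$ be the set of standard exponents for $\mathfrak i$, and put
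\[
H_S(d)=|\{\beta\in\Sigma:|\beta|\le d\}|.
\]
The corresponding monomials form a basis of the space of functions on $S$ given by polynomials of degree at most $d$.

\begin{lem}\label{hilb}
Let $d,E,T$ be positive integers. Consider the map that sends a polynomial of degree at most $dET$ to its Taylor coefficients of order less than $T$ at all points of $S$. Its rank is at most $(ET)^nH_S(d)$, over $\Q$ and over every field $\mathbb F_p$.
\end{lem}

\begin{proof}
The matrix of the map has integer entries, so it suffices to work over $\Q$. The map kills $\mathfrak i^{T}$, and hence $\mathfrak i^{ET}$. So its rank is at most the number of exponents $\alpha$ with $|\alpha|\le dET$ that are standard for $\mathfrak i^{ET}$.

For such an $\alpha$ put $\beta=\lfloor\alpha/ET\rfloor$, coordinate by coordinate. If $u^\beta$ were the leading monomial of some $f\in\mathfrak i$, then $u^\alpha$ would be that of $u^{\alpha-ET\beta}f^{ET}$. Thus $\beta\in\Sigma$, and $|\beta|\le d$. Each $\beta$ arises from at most $(ET)^n$ exponents $\alpha$.
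\end{proof}

\section{A zero estimate}\label{S5}

The aim of this section is the following proposition. Its bound does not depend on $D$, on $s$, or on the position of the points.

\begin{prop}\label{zero}
Let $J\ge1$ and $D\ge(J+1)^{2n+2}$ be integers, and let $T=(2n+3)D$. Let $P\in\C[u,w,z]$ have degree at most $D$ in $u$ and total degree at most $J$ in $(w,z)$. Let $S_P$ be the set of points $x$ such that $P_x\in(t)^T$ and the polynomial $P(\,\cdot\,,x,\,\cdot\,)$ is not zero. Then
\[
|S_P|\le(2J)^{2n+1}.
\]
\end{prop}

Let $\Omega\subset\C^{2n+1}$ be the open set where $u_0u_1\cdots u_n\ne0$, and put $\xi_x=(x,x,0)\in\Omega$. On $\Omega$ we have the commuting derivations
\[
\D_j=\frac{\partial}{\partial u_j}+\Big(\frac{w_j}{u_j}-\frac{w_0}{u_0}\Big)\frac{\partial}{\partial z}\qquad(1\le j\le n).
\]
They satisfy $(\D_jQ)_x=\partial Q_x/\partial t_j$. We keep the hypotheses of Proposition \ref{zero} until its proof is complete.

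\subsection{Subvarieties through two points}

\begin{lem}\label{two}
Let $Y\subset\Omega$ be an irreducible closed subvariety on which $\D^\alpha P$ vanishes for all $|\alpha|\le2D$. Then $Y$ contains $\xi_x$ for at most one $x\in S_P$.
\end{lem}

\begin{proof}
Suppose that $Y$ contains $\xi_x$ and $\xi_{x'}$ for distinct $x,x'\in S_P$. Some irreducible curve in $Y$ passes through both \cite[\S6]{Mum}. Let $\Gamma$ be its normalization. Near a point of $\Gamma$ above $\xi_x$, write the map to $\Omega$ as $v\mapsto(u(v),w(v),z(v))$, where $v$ lies in a small disc and $v=0$ corresponds to $\xi_x$.

For $u$ near $x$ define
\[
f_v(u)=P\Big(u,\ w(v),\ z(v)+\sum_{i=0}^nw_i(v)\log\frac{u_i}{u_i(v)}\Big).
\]
By the chain rule, $\partial^\alpha f_v(u)$ is the value of $\D^\alpha P$ at the same argument. So all derivatives of $f_v$ of order at most $2D$ vanish at $u(v)$.

Let $P_\mu(u)$ be the coefficients of $P$ as a polynomial in $(w,z)$. Every $f_v$ lies in the space $V$ spanned by the functions
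\[
P_\mu(u)\prod_{i=0}^n\big(\log(u_i/x_i)\big)^{e_i}\qquad(0\le e_i\le J).
\]
This space does not depend on $v$, and $\dim V\le(J+1)^{2n+2}\le D$.

Fix $\alpha$ with $|\alpha|\le D$. The functions $v'\mapsto(\partial^\alpha f)(u(v'))$, for $f\in V$, form a space of dimension at most $D$. The one attached to $f_v$ has a zero of order greater than $D$ at $v'=v$. It therefore vanishes identically, unless $v$ is one of the isolated zeros of the Wronskian of that space. By continuity it vanishes identically for every $v$. Taking $v=0$, we obtain
\begin{equation}\label{rel}
(\D^\alpha P)\big(u(v'),\,x,\,\log g(v')\big)=0,\qquad\text{where }g=\prod_{i=0}^n(u_i/x_i)^{x_i}.
\end{equation}

The rational function $g$ on $\Gamma$ equals $1$ above $\xi_x$. Since $x'\ne x$, the weighted inequality of arithmetic and geometric means shows that its value above $\xi_{x'}$ is
\[
\prod_{i=0}^n\Big(\frac{x_i'}{x_i}\Big)^{x_i}<\Big(\frac1s\sum_{i=0}^nx_i'\Big)^s=1 .
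\]
Hence $g$ is not constant. Its logarithm then has infinitely many branches, so it is transcendental over $\C(\Gamma)$. By \eqref{rel}, the polynomial $(\D^\alpha P)(u(v'),x,z)$ in $z$ is zero. In particular, $(\D^\alpha P)(x,x,z)=0$ for all $z$ and all $|\alpha|\le D$.

Let $R(u)z^m$ be the leading term in $z$ of the nonzero polynomial $P(u,x,z)$. The coefficient of $z^m$ in $(\D^\alpha P)(u,x,z)$ is $\partial^\alpha R(u)$. So all derivatives of $R$ of order at most $D$ vanish at $x$. This is impossible, because $R\ne0$ and $\deg R\le D$.
\end{proof}

\subsection{Proof of Proposition \ref{zero}}

Put $U=(2n+1)D$. The bidegree of a polynomial is the pair of its degrees in $u$ and in $(w,z)$. For an irreducible closed $Y\subset\Omega$, let $\deg Y$ be the degree of its closure in $\mathbb P^n\times\mathbb P^{n+1}$ with respect to $\mathcal O(U,1)$. Then
\[
\deg\Omega=\binom{2n+1}{n}U^n\le4^nU^n.
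\]
If $\dim Y\ge1$ and the polynomial $Q$ does not vanish identically on $Y$, let $Y\cdot Q$ be its cycle of zeros on $Y$. By B\'ezout's theorem,
\begin{equation}\label{bez}
\deg(Y\cdot Q)\le j\deg Y\quad\text{if $Q$ has bidegree at most $(jU,j)$.}
\end{equation}

For a point $x$, let $\mathfrak a_x$ be the ideal generated by the monomials of degree $U$ in $u-x$, the differences $w_j-x_j$, and $z-Z_x^{<U}(u-x)$. Here $Z_x^{<U}$ is the part of $Z_x$ of degree less than $U$. These generators have bidegree at most $(U,1)$, and $\xi_x$ is their only common zero. A polynomial $Q$ lies in $\mathfrak a_x$ exactly when $Q_x\in(t)^U$.

Let $e_x(Y)$ be the Hilbert--Samuel multiplicity of $\mathfrak a_x$ in the local ring of $Y$ at $\xi_x$. Put $e_x(Y)=0$ if $\xi_x\notin Y$, and extend $e_x$ linearly to cycles. Taking $z-Z_x^{<U}(u-x)$ as a new coordinate shows that $e_x(\Omega)=U^n$. By \cite[Theorems 14.7 and 14.9]{Mat},
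\begin{equation}\label{mult}
e_x(Y\cdot Q)\ge e_x(Y)\quad\text{if $Q\in\mathfrak a_x$.}
\end{equation}

We first note that
\begin{equation}\label{one}
e_x(Y)\le\deg Y .
\end{equation}
This is clear if $\dim Y=0$. Otherwise some generator $Q$ of $\mathfrak a_x$ does not vanish identically on $Y$. Then \eqref{one} follows by induction on the dimension, from \eqref{mult} and from \eqref{bez} with $j=1$.

For $|\alpha|\le2D$ put $Q_\alpha=(u_0\cdots u_n)^{|\alpha|}\D^\alpha P$. Each $\D_j$ raises the order of a pole along $u_i=0$ by at most one, lowers the degree in $u$ by at least one, and does not raise the degree in $(w,z)$. So $Q_\alpha$ is a polynomial of bidegree at most $(D+n|\alpha|,J)$, and $D+n|\alpha|\le U$. For $x\in S_P$ we have $(Q_\alpha)_x\in(t)^{T-2D}=(t)^U$, that is, $Q_\alpha\in\mathfrak a_x$.

We claim that every irreducible closed $Y\subset\Omega$ satisfies
\begin{equation}\label{all}
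\sum_{x\in S_P}e_x(Y)\le J^{\dim Y}\deg Y .
\end{equation}
We use induction on $\dim Y$. If $Y$ contains $\xi_x$ for at most one $x\in S_P$, the claim follows from \eqref{one}. Otherwise Lemma \ref{two} provides a $Q_\alpha$ that does not vanish identically on $Y$. By \eqref{mult}, the induction hypothesis and \eqref{bez},
\[
\sum_{x\in S_P}e_x(Y)\le\sum_{x\in S_P}e_x(Y\cdot Q_\alpha)\le J^{\dim Y-1}\deg(Y\cdot Q_\alpha)\le J^{\dim Y}\deg Y .
\]
For $Y=\Omega$, inequality \eqref{all} gives $|S_P|\,U^n\le J^{2n+1}4^nU^n$. \qed

\subsection{A matrix of full rank}

\begin{prop}\label{rank}
Let $I\ge1$ and $D\ge(2I+1)^{2n+2}$ be integers, and let $T=(2n+3)D$. Every set of more than $(I+1)^n(4I)^{2n+1}$ points has a nonempty subset $S$ with the following property.

Let $\Sigma$ be the set of standard exponents for the ideal of $S$. Let $M$ be the matrix with rows indexed by the pairs $(x,\alpha)$, where $x\in S$ and $|\alpha|<T$, and with columns indexed by the monomials
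\[
P=u^\gamma w^\beta z^i,\qquad|\gamma|\le D,\quad\beta\in\Sigma,\quad|\beta|\le I,\quad0\le i\le I .
\]
Its entries are the coefficients of $t^\alpha$ in $P_x$. Then the columns of $M$ are linearly independent.
\end{prop}

\begin{proof}
Put $N_0=(4I)^{2n+1}$. Start from the given set. As long as some polynomial of degree at most $I$ is nonzero at between $1$ and $N_0$ points of the current set, delete those points. Each deletion lowers the dimension of the space of functions on the set given by polynomials of degree at most $I$. So there are at most $(I+1)^n$ deletions, and the final set $S$ is nonempty. A polynomial of degree at most $I$ that does not vanish on all of $S$ is nonzero at more than $N_0$ points of $S$.

A linear relation among the columns would give a nonzero polynomial $P=\sum u^\gamma z^iR_{\gamma,i}(w)$ with $P_x\in(t)^T$ for all $x\in S$. Some $R_{\gamma,i}$ is a nonzero combination of standard monomials of degree at most $I$, so it is nonzero at more than $N_0$ points of $S$. All these points lie in $S_P$. This contradicts Proposition \ref{zero} with $J=2I$.
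\end{proof}

\section{The determinant method}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $y=n\log B/\eta$, so that $y>2$. With a large absolute constant $C'$, set
\[
E=\lceil C'y^3\rceil,\qquad I=(5n^2E)^{n+1},\qquad D=\lceil X/E\rceil,\qquad T=(2n+3)D .
\]
We take $X$ large in terms of $n,B,\eta$. In particular, $D\ge\max\big(B,(2I+1)^{2n+2}\big)$ and $T\le10nX/E$.

We have $(I+1)^n(4I)^{2n+1}\le y^{Cn^2}$. If the theorem fails, Proposition \ref{rank} therefore gives a set $S$ of points in $[1,B]^{n+1}$, each with $|\mathcal P_x\cap[1,X]|>\eta\pi(X)$, whose matrix $M$ has independent columns. The number of columns is
\[
N=\binom{D+n}{n}(I+1)H_S(I)\ge\frac{D^nI}{n!}H_S(I).
\]
Since $n!\,(2n+3)^n\le(5n^2)^n$, our choice of $I$ gives
\begin{equation}\label{ratio}
(ET)^nH_S(I)\le N/E .
\end{equation}

\emph{Denominators.} Let $\Lambda=\prod_{k=1}^I\lcm(1,\dots,\lfloor T/k\rfloor)$. By Chebyshev's bound, $\log\Lambda\le2T(1+\log I)$. If $m_1\ge\dots\ge m_i$ are positive integers with sum less than $T$, then $m_k\le T/k$. So $m_1\cdots m_i$ divides $\Lambda$ when $i\le I$. Expanding $Z_x^i$, we see that the rows of $M$ belonging to $x$ become integral on multiplication by $(x_0\cdots x_n)^T\Lambda$.

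After this multiplication choose $N$ independent rows. Let $\Delta$ be their determinant, a nonzero integer. Let $\tau_x$ be the number of chosen rows belonging to $x$, so that $\sum_x\tau_x=N$.

\emph{Size.} On the polydisc $|t_1|,\dots,|t_n|\le1/(2n)$ we have $|t_0|\le\frac12$, and hence $|Z_x|\le2\sum_{i=0}^n|t_i|\le2$. By Cauchy's inequalities, the entries of $M$ have absolute value at most $(2n)^T(2B)^{D+I}\le(4nB)^T$. For large $X$ we have $\log N\le T$. Therefore
\begin{equation}\label{size}
\log|\Delta|\ll NT(n\log B+\log I)\ll\frac{NX}{E}\,n^2\log(nBE).
\end{equation}

\emph{Divisibility.} Let $p$ be a prime with $T<p\le X$. Consider the chosen rows belonging to points $x$ with $p\in\mathcal P_x$, and let $m_p$ be their number. Their multipliers are prime to $p$.

By Lemma \ref{frob}, the restriction of a column of $M$ to these rows consists, modulo $p$, of Taylor coefficients of a single polynomial $G\in\Z[u]$. Its degree is at most
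\[
D+2Ip\le(2IE+1)D\le IET .
\]
By Lemma \ref{hilb} and \eqref{ratio}, these rows have rank at most $N/E$ modulo $p$. The square matrix thus has corank at least $m_p-N/E$ modulo $p$, and so
\begin{equation}\label{div}
\nu_p(\Delta)\ge m_p-N/E ,
\end{equation}
where $\nu_p$ is the $p$-adic valuation.

\emph{Comparison.} Let $\theta_x$ be the sum of $\log p$ over $p\in\mathcal P_x$ with $p\le X$. By Chebyshev's bound and \eqref{div},
\[
\sum_{x\in S}\tau_x\theta_x\le2NT+\sum_{T<p\le X}m_p\log p\le2NT+\frac{2NX}{E}+\log|\Delta| .
\]
We have $n^2\log B\le\eta y^2$. So by \eqref{size} some $x\in S$ satisfies
\[
\theta_x\ll\frac XE\,n^2\log(nBE)\ll\frac{\log C'}{C'}\,\eta X .
\]
Choose $C'$ so that this gives $\theta_x\le\eta X/2$. Then, for large $X$,
\[
|\mathcal P_x\cap[1,X]|\le\frac{X}{(\log X)^2}+\frac{\theta_x}{\log X-2\log\log X}\le\eta\,\pi(X).
\]
This contradicts the choice of $S$.
\end{proof}

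\section{From points on a hyperplane to Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S7}

\subsection{Proof of Theorem \ref{T2}}

The $2^r$ products of subsets of $\{a_1,\dots,a_r\}$ are distinct and at most $B=A^r$. Take $n+1=\lceil3\log A/\log2\rceil$. Then $B\le2^{r(n+1)/3}$. Also $n+1\ge5$, so $n+1\le2^{r(n+1)/2}$. The $(n+1)$-tuples of these products have at most $(n+1)B$ different sums. Hence some sum is shared by at least
\[
\frac{2^{r(n+1)}}{(n+1)B}\ge2^{r(n+1)/6}
\]
tuples.

With the constant $C$ of Theorem \ref{T4}, put $\eta=n(\log B)\,2^{-r/(6Cn)}$. Then
\[
\eta\ll r(\log A)^2\exp(-cr/\log A),
\]
and we may assume that $\eta\le\frac12$. Since $(n\log B/\eta)^{Cn^2}=2^{rn/6}$, for every large $X$ one of our tuples $x$ satisfies $|\mathcal P_x\cap[1,X]|\le\eta\pi(X)$. A prime that is Wieferich to all of $a_1,\dots,a_r$ is Wieferich to their products, so it lies in $\mathcal P_x$. \qed

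\subsection{Proof of Theorem \ref{T3}}

We may assume that $\delta\ge1/A$, since otherwise $K(A,\delta)>A$. Put
\[
L=\log(2/\delta),\qquad n=\big\lceil(\log A/L)^{1/3}\big\rceil,\qquad\eta=(\delta/2)^{n+1}.
\]
Let $k_p$ be the number of $a\in\B$ to which $p$ is Wieferich. Apply Theorem \ref{T4} with $B=A$ to each of the at most $(n+1)A$ possible sums. This gives
\begin{equation}\label{mom}
\sum_{p\le X}k_p^{n+1}\le\sum_{x\in\B^{n+1}}|\mathcal P_x\cap[1,X]|
\le\Big(\eta|\B|^{n+1}+(n+1)A\Big(\frac{n\log A}\eta\Big)^{Cn^2}\Big)\pi(X).
\end{equation}
The second term in the bracket is at most the first once $\log|\B|$ exceeds a suitable constant times
\[
\frac{\log A}{n}+n\log(n\log A)+n^2L .
\]
This quantity is $\ll(\log A)^{2/3}L^{1/3}$, so the condition holds if $C_0$ is large enough. The right side of \eqref{mom} is then at most $2\eta|\B|^{n+1}\pi(X)\le(\delta|\B|)^{n+1}\pi(X)$. By H\"older's inequality,
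\[
\sum_{a\in\B}W_a(X)=\sum_{p\le X}k_p\le\delta|\B|\pi(X).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{T1}}

We use three known consequences of GRH.

\begin{enumerate}[(a)]
\item For admissible $a$, the $\ell$-almost primes modulo which $a$ is a generalized primitive root have a relative density $C_\ell(a)$ (\cite{Hooley} for $\ell=1$, \cite[Th\'eor\`eme 1]{Per} in general).

\item Let $a$ be admissible, let $h$ be the largest integer such that $a$ is an $h$-th power, and let $a^*$ be the squarefree part of $a$. Hooley's formula \cite{Hooley} is
\[
C_1(a)=\kappa\prod_{q\mid h}\Big(1-\frac1{q-1}\Big)\prod_{q\nmid h}\Big(1-\frac1{q(q-1)}\Big),
\]
with products over primes. Here $\kappa=1$ unless $a^*\equiv1\pmod4$, in which case
\[
\kappa=1-\mu(|a^*|)\prod_{q\mid a^*,\,q\mid h}\frac1{q-2}\prod_{q\mid a^*,\,q\nmid h}\frac1{q^2-q-1}.
\]
As $h$ is odd and $\kappa\ge\frac23$, we get $C_1(a)\gg1/h\gg1/\log|a|$.

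\item Let $a\ge2$ and $R\ge\max(2,\log a/\log2)$ be integers. The primes $p$ for which $(p-1)/\ord_p(a)$ has a prime factor $q>R$ have upper density at most $\sum_{q>R}1/(q(q-1))\le1/R$. This is the tail estimate in \cite{Hooley}. (Write $a=b^h$ with $b$ not a perfect power. Since $h\le R$, the condition is the same for $a$ and for the admissible base $b$.)
\end{enumerate}

\begin{proof}[Proof of ii)]
Let $M_b(X)$ count the $m\le X$ with exactly $\ell$ prime factors, at least one of which is Wieferich to the base $b$. Let $\B$ be the set of integers $b\in[1,A]$ with
\[
\liminf_{X\to\infty}M_b(X)/\pi_\ell(X)>\ell\delta .
\]
Suppose that $|\B|\ge K(A,\delta)$. Let $m'$ run over the integers up to $X$ with exactly $\ell-1$ prime factors. Applying Theorem \ref{T3} whenever $X/m'\ge X_0(A,\delta)$, we find
\[
\sum_{b\in\B}M_b(X)\le\sum_{m'}\sum_{b\in\B}W_b(X/m')\le\delta|\B|\sum_{m'}\pi(X/m')+O_{A,\delta}\big(\pi_{\ell-1}(X)\big).
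\]
The last sum is at most $\ell\pi_\ell(X)$, and $\pi_{\ell-1}(X)=o(\pi_\ell(X))$ by Landau's theorem. This contradicts the definition of $\B$. Hence $|\B|<K(A,\delta)$.

Now let $a$ be admissible with $|a|\le A$ and $|a|\notin\B$. All but $o(\pi_\ell(X))$ of the $\ell$-almost primes up to $X$ are odd, are squarefree, and have exactly $\ell$ prime factors. By (a) and Lemma \ref{lift},
\[
\big(C_\ell(a)+o(1)\big)\pi_\ell(X)-M_{|a|}(X)\le\mathcal N^\infty_{a,\ell}(X)\le\big(C_\ell(a)+o(1)\big)\pi_\ell(X).
\]
Dividing by $\pi_\ell(X)$ and taking upper limits gives the result.
\end{proof}

\begin{proof}[Proof of i)]
Apply ii) with $\ell=1$ and $\delta=c/\log A$. If $c$ is small enough, (b) shows that $C_1(a)>\delta$ for every admissible $a$ with $|a|\le A$.
\end{proof}

\begin{proof}[Proof of iii)]
Choose $a_1,\dots,a_r$ from the set, where $r=\lceil C\log A\log\log A\rceil$. Consider the primes $p\equiv3\pmod4$ such that $p-1$ has no odd prime factor up to $r^2$. By the theorems of Dirichlet and Mertens, they have density $\gg1/\log r$.

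From them remove the primes dividing $a_1\cdots a_r$, and those for which some index $(p-1)/\ord_p(a_i)$ has a prime factor greater than $r^2$. By (c), these have upper density at most $1/r$. Remove also the primes that are Wieferich to every $a_i$. By Theorem \ref{T2}, these have upper density $\ll r(\log A)^{2-cC}$. If $C$ is large enough, the remaining primes have lower density $\gg1/\log r$.

Let $p$ be a remaining prime, and choose $i$ such that $p$ is not Wieferich to the base $a_i$. The index of $a_i$ modulo $p$ has no odd prime factor, so it is $1$ or $2$. If it is $2$, then $a_i$ has odd order $(p-1)/2$, and $-a_i$ has order $p-1$. By Lemma \ref{lift}, one of $a_i$ and $-a_i$ is a primitive root modulo every power of $p$. Among the $2r$ bases $\pm a_i$, one must arise in this way for a set of primes of positive upper density.
\end{proof}

\end{document}
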